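\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\A{\mathbb{A}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\FJ{\mathrm{FJ}}
\def\sgn{\mathrm{sgn}}
\def\cF{\mathcal{F}}
\def\cW{\mathcal{W}}

\begin{document}

\title{The Descent of Theta Representations on Covers of Symplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $r\ge3$ be odd. Friedberg and Ginzburg used the theta representation on the $r$-fold cover of $Sp_{2n}$ to construct a representation $\sigma$ on the $2r$-fold cover of $Sp_{2n-r+1}$. They proved conditionally that $\sigma$ is generic if $n\le r<2n$, and conjectured that $\sigma$ is the theta representation. We determine $\sigma$ for all $r<2n$, unconditionally. It is a direct sum of infinitely many inequivalent irreducible representations, indexed by finite sets of places of even cardinality, and the summand indexed by the empty set is the theta representation. So the conjecture holds once the central character is fixed, and fails otherwise. We determine which summands are nonzero and which are cuspidal. Each nonzero summand is generic exactly when $n\le r$, and its Whittaker coefficients are Euler products when $n=r$.
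\end{abstract}

\maketitle

\section{Introduction}

The theta series on the double cover of a symplectic group do not span an irreducible representation. At each place the Weil representation has an even and an odd part, and the theta series split into pieces indexed by the finite set of places where the odd part is taken. This set has even cardinality. Only the piece that is even everywhere is the residue of the Borel Eisenstein series, and in rank one the other pieces are cuspidal \cite{G-PS}. We shall show that the same structure is present on covers of degree $2r$, $r$ odd, with a descent integral in place of the Weil representation.

Let $r\ge3$ be odd, and let $F$ be a number field containing the $r$-th roots of unity, with adele ring $\A$. Residues of Eisenstein series give theta representations $\Theta_{2n}^{(r)}$ and $\Theta_{2m}^{(2r)}$ on the $r$-fold cover of $Sp_{2n}(\A)$ and the $2r$-fold cover of $Sp_{2m}(\A)$. Friedberg and Ginzburg \cite{F-G1,F-G2} adapted the descent method of Ginzburg, Rallis and Soudry \cite{G-R-S1,G-R-S2} to these groups. For $2m=2n-r+1>0$, a Fourier--Jacobi coefficient of $\Theta_{2n}^{(r)}$ defines a representation $\sigma_{2m}$ on the $2r$-fold cover of $Sp_{2m}(\A)$. The main theorem of \cite{F-G2} says that $\sigma_{2m}$ is generic if $n\le r$, with factorizable Whittaker coefficients if $n=r$. It assumes a conjecture on the unipotent orbits of the representations $\Theta_{2i}^{(r)}$, and for $n<r-1$ it makes a further assumption on the characters that support a Fourier coefficient. Conjecture 2 of that paper predicts that $\sigma_{2m}=\Theta_{2m}^{(2r)}$.

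In \cite{F-G3} the same authors proved the vanishing half of the conjecture on unipotent orbits, and the whole of it for $r=3,5$. The vanishing half suffices for their genericity argument when $n=r-1$ or $n=r$. Local analogues for tame covers are due to Gao \cite{Gao}, Gao and Tsai \cite{G-T}, and Karasiewicz, Okada and Wang \cite{K-O-W}. To our knowledge the descent has not been identified even in the first case $r=3$, $n=2$, which is studied in \cite{F-G1}. A version of the conjectured identity is a hypothesis in \cite{F-G4}.

In this paper we determine the descent. The center decomposes $\sigma_{2m}$ into components $\sigma_{2m,S}$, where $S$ is a finite set of places of even cardinality. In Theorem~\ref{th1} we prove that each component is irreducible or zero, and that $\sigma_{2m,\emptyset}=\Theta_{2m}^{(2r)}$. A nonempty set of finite places first contributes when $m=1$, and a set containing an archimedean place first contributes when $2m=r+1$. These first occurrences are cuspidal. In particular $\sigma_{2m}$ is always larger than $\Theta_{2m}^{(2r)}$. In Theorem~\ref{th2} we prove that a nonzero component is generic if and only if $n\le r$, and that for $n=r$ each component has factorizable Whittaker coefficients. This removes both hypotheses from the main theorem of \cite{F-G2}, shows that its range is sharp, and establishes it for every irreducible summand, including the theta representation itself.

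The proof starts at $n=r$, where a direct computation shows that every component is nonzero. The first nonzero member of each tower $(\sigma_{2m,S})_m$ is cuspidal, so the main task is to decide which cusp forms can meet the descent. We find their local components by comparing Plancherel measures. We then exclude the unwanted ranks by the positivity of residues of intertwining operators, and in rank one by Flicker's work on covers of $GL_2$ \cite{Fl}. No nonvanishing statement about Fourier coefficients on symplectic covers is assumed.

\section{Theta Representations and Intertwining Operators}\label{prelim}

Put $r'=(r-1)/2$. All archimedean places of $F$ are complex. Fix an embedding $\mu_r\to\C^\times$ and a nontrivial character $\psi$ of $F\backslash\A$, and let $\omega_\psi$ be the Weil representation. Locally or adelically, let $G_n$ be the $r$-fold cover of $Sp_{2n}$, and let $H_m$ be the fiber product of $G_m$ and the double cover of $Sp_{2m}$. All representations are genuine, and unipotent groups are lifted canonically. Let $P_a$ be the standard maximal parabolic subgroup with first Levi block $GL_a$. The inverse images of different blocks of a Levi subgroup commute. We write $\times$ and $\rtimes$ for normalized induction, and $[U]$ for $U(F)\backslash U(\A)$. We work with smooth vectors and completed tensor products, and do not distinguish an invariant space of square-integrable functions from its closure.

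For a character $\chi$ of $GL_1$, let $\tau(\chi)$ be the irreducible genuine representation of the cover of $GL_1$ in $G_n$ on which the $r$-th power of a lift of $t$ acts by $\chi(t)^r$. It depends only on $\chi^r$. Globally it is the space of all automorphic functions with this central character. Inside $H_m$ we multiply $\tau(\chi)$ by the Weil factor $\gamma_\psi$ of $\omega_\psi$, without changing the notation. Put $\nu^x=\tau(|\cdot|^{x/r})$.

The representations $\Theta_{2n}^{(r)}$ and $\Theta_{2m}^{(2r)}$ are the multi-residues of Borel Eisenstein series defined in \cite[Section 2]{F-G2}. They are irreducible and square-integrable. The constant term identifies them with the unique irreducible subrepresentations of
$$\nu^{-n}\times\cdots\times\nu^{-1}\rtimes1\qquad\text{and}\qquad
\nu^{-(m-1/2)}\times\cdots\times\nu^{-1/2}\rtimes1,$$
and their local components have the same description. The representation $\Theta_{2n}^{(r)}$ is also a residue of the Siegel Eisenstein series induced from the Kazhdan--Patterson representation $\Theta_{GL_n}^{(r)}$. Its constant term along $P_a$ is a twist of $\Theta_{GL_a}^{(r)}\otimes\Theta_{2(n-a)}^{(r)}$. We use the following known results.

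\begin{itemize}
\item[(KP)] The representation $\Theta_{GL_a}^{(r)}$ is generic if and only if $a\le r$. For $a=r$ its local Whittaker functionals are unique up to scalars, so its Whittaker coefficient is factorizable \cite[Section II.2]{K-P}.
\item[(V)] The representation $\Theta_{2n}^{(r)}$ has no nonzero Fourier coefficient attached to a nilpotent element with a Jordan block of size greater than $r$ \cite[Theorem 1]{F-G3}. By \cite[Theorem C]{G-G-S} this holds for every Whittaker pair containing such an element.
\end{itemize}

For $a>r$, no finite component $\Theta_{GL_a,v}^{(r)}$ is generic, even if $v\mid r$. Otherwise it would have a nonzero subspace which is stable under the mirabolic subgroup and has zero image in every proper Jacquet module \cite{B-Z}. A form with $v$-component in this subspace equals its Whittaker expansion, which is zero, at all $g$ with $g_v=1$. Since $GL_a(F)$ is dense in $GL_a(F_v)$, the form would vanish.

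Let $\pi$ be an irreducible representation of a local group $H_m$. Let $M(s,\chi,\pi)$ be the standard intertwining operator on $\tau(\chi|\cdot|^{s/r})\rtimes\pi$, and define the scalar
$$j(s,\chi,\pi)=M(-s,\chi^{-1},\pi)\,M(s,\chi,\pi).$$
It is the product of the analogous rank one scalars attached to the cuspidal support of $\pi$. At a finite place, in any residual characteristic, the rank one scalars for principal series have the same zeros and poles as
\begin{equation}\label{rankone}
\frac{L(z,\eta)\,L(-z,\eta^{-1})}{L(1+z,\eta)\,L(1-z,\eta^{-1})};
\end{equation}
see \cite[Section I.2]{K-P} and \cite{Sz,G-S-S}. Here $(z,\eta)=(s,(\chi/\chi')^r)$ for $\tau(\chi|\cdot|^{s/r})\times\tau(\chi')$. For $\tau(\chi|\cdot|^{s/r})\rtimes1$ we have $(z,\eta)=(s,\chi^r)$ on $G_1$ and $(z,\eta)=(2s,\chi^{2r})$ on $H_1$. At a complex place the covers split, and the rank one scalar for the character $z^a\bar z^b$ is a constant multiple of $1/(ab)$.

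At a finite place let $J$ be the normalized Jacquet functor along $P_1$. The leading Laurent coefficient of an intertwining operator at a pole kills the open Bruhat cell. So the geometric lemma gives the usual holomorphy criteria. A rank one operator with supercuspidal data is holomorphic unless its two inducing representations are isomorphic, and
\begin{equation}\label{holo}
M(s,1,\pi)\text{ is holomorphic at a real }s\ne0\text{ if }\nu^{-s}\text{ does not occur in }J(\pi).
\end{equation}
The inducing data of a local theta representation are regular, and by \eqref{rankone} they give a reducible representation for each simple root. As in \cite[Theorem I.2.9]{K-P}, its Jacquet module along the Borel subgroup is therefore irreducible. Hence
\begin{equation}\label{jtheta}
J(\Theta_{2n}^{(r)})=\nu^{-n}\otimes\Theta_{2n-2}^{(r)},\qquad
J(\Theta_{2m}^{(2r)})=\nu^{-(m-1/2)}\otimes\Theta_{2m-2}^{(2r)}.
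\end{equation}

\section{The Descent and its Components}\label{descent}

Let $U_k\subset Sp_{2n}$ be the unipotent radical of the standard parabolic subgroup with Levi part $GL_1^k\times Sp_{2(n-k)}$. Let $l$ be its projection onto the Heisenberg group in $2(n-k)+1$ variables, and put $\psi_k(u)=\psi(u_{1,2}+\cdots+u_{k-1,k})$. Let $n=m+r'$. Following \cite{F-G2}, the descent $\sigma_{2m}$ is the space spanned by the functions
\begin{equation}\label{desc}
f(h)=\int_{[U_{r'}]}\theta^{\psi,\phi}(l(u)h)\,\theta(uh)\,\psi_{r'}(u)\,du,\qquad h\in H_m(\A).
\end{equation}
Here $\theta\in\Theta_{2n}^{(r)}$, and $\theta^{\psi,\phi}$ is the theta series of a Schwartz function $\phi$ on $\A^m$.

The center of $H_m(\A)$ is the inverse image of the compact group $\mu_2(\A)$. Let $z_0$ be the central character of $\Theta_{2m}^{(2r)}$. For a finite set $S$ of places put $\sgn_S(\epsilon)=\prod_{v\in S}\epsilon_v$. Let $\sigma_{2m,S}$ be the subspace of $\sigma_{2m}$ with central character $z_0\,\sgn_S$, and let $f_S$ be the projection of $f$ to it. Since $-1$ is rational,
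$$\sigma_{2m}=\bigoplus_{|S|\text{ even}}\sigma_{2m,S}.$$
We also allow $m=0$. Then \eqref{desc} is a Whittaker coefficient of $\Theta_{r-1}^{(r)}$, the space $\sigma_0=\sigma_{0,\emptyset}$ is $0$ or $\C$, and $\sigma_{0,S}=0$ for $S\neq\emptyset$. From now on $|S|$ is even. Define
$$m(S)=\begin{cases}0&\text{if $S$ is empty,}\\
1&\text{if $S$ is a nonempty set of finite places,}\\
(r+1)/2&\text{if $S$ contains an archimedean place.}\end{cases}$$

\begin{theorem}\label{th1}
Let $r\geq3$ be odd and $m\ge1$.
\begin{enumerate}
\item The space $\sigma_{2m,S}$ is nonzero if and only if $m\ge m(S)$. In that case it is irreducible, and it is cuspidal if and only if $m=m(S)$. Its component at $v$ is $\Theta_{2m,v}^{(2r)}$ if and only if $v\notin S$.
\item As spaces of functions, $\sigma_{2m,\emptyset}=\Theta_{2m}^{(2r)}$.
\end{enumerate}
\end{theorem}

For $\beta\in F^\times$, let $W_\beta(f)$ be the Whittaker coefficient of $f$ formed with the character $\psi(u_{1,2}+\cdots+u_{m-1,m}+\beta u_{m,m+1})$.

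\begin{theorem}\label{th2}
Let $r\geq3$ be odd, $2m=2n-r+1>0$ and $m\ge m(S)$.
\begin{enumerate}
\item The representation $\sigma_{2m,S}$ is generic if and only if $n\le r$.
\item Let $n=r$. Then $W_\beta$ is nonzero on $\sigma_{r+1,S}$ if and only if $-\beta$ is a square, and $W_\beta(f_S)$ is factorizable when $\theta$ and $\phi$ are.
\end{enumerate}
\end{theorem}

The proofs are completed in Section~\ref{proofs}. We first record the tower property, which is due to Friedberg and Ginzburg. Write $f_P$ for the normalized constant term of $f$ along $P$.

\begin{proposition}\label{tower}
Let $1\le a\le m$ and $f\in\sigma_{2m,S}$.
\begin{enumerate}
\item On the Levi subgroup, $f_{P_a}$ lies in the tensor product of $\sigma_{2(m-a),S}$ and the twist of $\Theta_{GL_a}^{(r)}$ which embeds in $\nu^{-(m-1/2)}\times\cdots\times\nu^{-(m-a+1/2)}$. In particular, $f$ is cuspidal if $f_{P_1}=0$.
\item As $f$ varies, the restrictions of the $f_{P_1}$ to $H_{m-1}(\A)$ span $\sigma_{2m-2,S}$.
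\item The function $f$ is square-integrable.
\end{enumerate}
\end{proposition}

\begin{proof}
The constant term of \eqref{desc} along $P_a$ is computed in \cite[Section 4]{F-G2}. That computation uses the conjecture on unipotent orbits only through Lemma 1 of that paper, which needs only (V). The result is the descent integral of $\theta_{P_a}$ on the factor $Sp_{2(n-a)}$, followed by adelic unipotent integrations coming from root exchange and from $a$ coordinates of $\phi$. By the Dixmier--Malliavin argument of \cite[Corollary 7.2]{G-R-S2}, these integrations may be removed or inserted by changing the data. They contribute the character $\gamma_\psi(\det)|\det|^{1/2}$ of $GL_a$ after normalization. Since $-1$ is an $r$-th power, the resulting map respects the decomposition by $S$. This gives (1) and (2); for the last assertion of (1), note that the constant term along the Borel subgroup is injective on $\Theta_{GL_a}^{(r)}$. All the exponents are negative, so (3) follows by truncation \cite[I.2.12]{M-W}, as in \cite[Proposition 2]{F-G2}.
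\end{proof}

\section{The Whittaker Coefficient when $n=r$}

In this section $n=r$, so $2m=r+1$. We refine the computation of \cite[Section 5]{F-G2} so as to follow the action of the center.

\begin{proposition}\label{top}
If $-\beta$ is not a square, then $W_\beta$ vanishes on $\sigma_{r+1}$. If $-\beta$ is a square, then $W_\beta$ is nonzero on every $\sigma_{r+1,S}$. In that case there are equivariant maps $W_v^{\pm}$ from $\Theta_{2r,v}^{(r)}\otimes\omega_{\psi,v}$ to Whittaker functions, independent of $S$, such that for factorizable data
\begin{equation}\label{euler}
W_\beta(f_S)=2\prod_{v\notin S}W_v^+(\theta_v\otimes\phi_v)\prod_{v\in S}W_v^-(\theta_v\otimes\phi_v).
\end{equation}
\end{proposition}

\begin{proof}
Name the standard basis of $F^{2r}$, in order,
$$a_{r-2},a_{r-4},\dots,a_1,\quad b_r,b_{r-2},\dots,b_{-r},\quad a_{-1},\dots,a_{2-r}.$$
Thus $Sp_{2m}$ acts on the span of the $b_q$. Let $D\in\mathfrak{sp}_{2r}$ multiply each basis vector by its subscript. Identify $\mathfrak{sp}_{2r}$ with the symmetric square of $F^{2r}$, so that the root vectors are products of two basis vectors. Let $\mathfrak n$ be spanned by the $a_pa_{p'}$ and $b_qb_{q'}$ of positive $D$-weight. It is a maximal nilpotent subalgebra of $\mathfrak{sp}_{r-1}\times\mathfrak{sp}_{r+1}$, and its simple roots are those of weight $2$. Let $\lambda$ be the sum of its simple root coordinates, with that of $b_1^2$ multiplied by $\beta$. Extend $\lambda$ by zero to the other root spaces.

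Let $t$ be a function from $\{-r,2-r,\dots,r\}$ to the odd integers such that
\begin{equation}\label{thresh}
t(q)+t(-q)=4,\qquad t(q-2)-t(q)\in\{0,2\}.
\end{equation}
Let $\mathfrak u_t$ be spanned by $\mathfrak n$ and the $a_pb_q$ with $p\ge t(q)$. It is stable under $\mathfrak n$. Suppose that $a_pb_q$ and $a_{p'}b_{q'}$ lie in $\mathfrak u_t$. If $q+q'=0$, then $p+p'\ge4$. If $p+p'=0$, then $t(q)\le t(-q')-4$, so $q+q'\ge4$. Hence $\mathfrak u_t$ is a nilpotent Lie algebra and $\lambda$ is a character of it. Put
$$\cF_t(g)=\int_{[\exp\mathfrak u_t]}\theta(ug)\,\psi(\lambda(\log u))\,du.$$

Let $t_0(q)=3$ for $q<0$ and $t_0(q)=1$ for $q>0$. Unfolding the theta series, as in \cite[Section 4]{F-G2}, gives
\begin{equation}\label{unfold}
W_\beta(f)(h)=\int_{\A^m}\omega_\psi(h)\phi(x)\,\cF_{t_0}(u(x)h)\,dx,
\end{equation}
where $u(x)$ runs over the root groups of the $a_1b_q$ with $q<0$.

For $p=3,5,\dots,r-2$ in turn, and for each $p$ for $q=-r,2-r,\dots,-p$ in turn, raise $t(q)$ from $p$ to $p+2$ and lower $t(-q)$ by $2$. This preserves \eqref{thresh}. Each step replaces $a_pb_q$ by $a_{2-p}b_{-q}$. The bracket of these two vectors is a nonzero multiple of $a_pa_{2-p}$, on which $\lambda\ne0$. The intersection of the old and new algebras has codimension one in each, so it is an ideal in each. Thus the root exchange lemma \cite[Lemma 7.1]{G-R-S2} applies: each of two consecutive functions $\cF_t$ is the integral of left translates of the other over an adelic root group.

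We end with the function $t_1$ given by $t_1(q)=\min(r,2-q)$ for $q<0$. The algebra $\mathfrak u_{t_1}$ is the sum of all root spaces of positive $D$-weight except that of $a_{2-r}b_r$, which has weight $2$. Expanding along this root gives
$$\cF_{t_1}=\sum_{\alpha\in F}\cF^\alpha .$$
Here $\cF^\alpha$ is the Fourier coefficient of a Whittaker pair $(D,Y_\alpha)$. The element $Y_\alpha$ has weight $-2$, and we normalize $\alpha$ by $Y_\alpha b_r=b_{r-2}+\alpha a_{r-2}$.

On the weight $r-2$ subspace of $F^{2r}$ consider the quadratic form $\Phi(y)=\langle y,Y_\alpha^{r-2}y\rangle$. By the definition of $\lambda$ we have $\Phi(x_1a_{r-2}+x_2b_{r-2})=c(x_1^2+\beta x_2^2)$ with $c\ne0$. Hence
$$\langle b_r,Y_\alpha^rb_r\rangle=-\Phi(Y_\alpha b_r)=-c(\alpha^2+\beta).$$
If $\alpha^2+\beta\ne0$, then $Y_\alpha^r\neq0$, and $\cF^\alpha=0$ by (V). This proves the first assertion.

Now let $\alpha^2=-\beta$, so that $\cF_{t_1}=\cF^\alpha+\cF^{-\alpha}$. The vector $Y_\alpha b_r$ spans one isotropic line of $\Phi$; let $y$ span the other. The $Y_\alpha$-cyclic subspaces $L$ and $L'$ generated by $b_r$ and $y$ are complementary Lagrangians. Let $Z$ act by $1$ on $L$ and by $-1$ on $L'$. Then $D-Z$ is a neutral element for $Y_\alpha$. So an element of the centralizer of $Y_\alpha$ with positive $D$-weight has positive $Z$-weight. In the language of \cite{G-G-K-P-S}, this says that $(D,Y_\alpha)$ dominates $(D+2rZ,Y_\alpha)$. Both gradings are even, and by (V) no orbit larger than the orbit $(r^2)$ of $Y_\alpha$ supports a coefficient. In this situation \cite[Theorem B and Section 1.2]{G-G-K-P-S} states that $\cF^\alpha$ is an adelic unipotent integral of the coefficient attached to $(D+2rZ,Y_\alpha)$, and that the two vanish together. The latter is the Whittaker coefficient, on $GL(L)$, of the constant term of $\theta$ along the stabilizer of $L$. By (KP), $\cF^\alpha$ is therefore nonzero for some $\theta$, and $\cF^\alpha=\prod_v\cF_v$ for factorizable $\theta$.

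For $\epsilon\in\mu_2(\A)$ let $\iota(\epsilon)$ fix the $a_p$ and multiply the $b_q$ by $\epsilon$. As $r$ is odd, $\iota$ lifts uniquely to a homomorphism into $G_r(\A)$. For a function $\cF$ on $G_r(\A)$ put
$$\cF_S(g)=\int_{\mu_2(\A)}\sgn_S(\epsilon)\,\cF(\iota(\epsilon)g)\,d\epsilon .$$
The center acts in $\omega_\psi$ by $\phi(x)\mapsto\phi(\epsilon x)$ times a Weil factor, and $\iota(\epsilon)$ conjugates $u(x)$ to $u(\epsilon x)$. So \eqref{unfold} holds with $f_S$ and $(\cF_{t_0})_S$ in place of $f$ and $\cF_{t_0}$. The root exchange identities also hold for the functions $(\cF_t)_S$, because $\iota(\epsilon)$ preserves each adelic root group and its measure. Finally $\cF^{-\alpha}(g)=\cF^\alpha(\iota(-1)g)$ and $|S|$ is even, so
$$(\cF_{t_1})_S(g)=2(\cF^\alpha)_S(g)=2\prod_v\tfrac12\bigl(\cF_v(g_v)\pm\cF_v(\iota(-1_v)g_v)\bigr),$$
with the minus sign exactly for $v\in S$. The adelic integrations leading back to $W_\beta(f_S)$ preserve this factorization. This proves \eqref{euler}.

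Since $\phi$ is arbitrary and the root exchanges are reversible, it remains to show that $(\cF^\alpha)_S\ne0$. Let $z(x)$ parametrize the root group of $a_{2-r}b_r$, scaled so that $\cF^\alpha(z(x)g)=\psi(x)\cF^\alpha(g)$. Then
$$(\cF^\alpha)_S(z(x)g)=\int_{\mu_2(\A)}\psi(\epsilon x)\,\sgn_S(\epsilon)\,\cF^\alpha(\iota(\epsilon)g)\,d\epsilon,\qquad x\in\A.$$
This is the Fourier transform of a measure on the compact subset $\mu_2(\A)$ of $\A$. The measure is nonzero if $\cF^\alpha(g)\ne0$, and hence so is its transform.
\end{proof}

{\bf Remark:} {\sl Summing \eqref{euler} over $S$ gives $W_\beta(f)=\prod_v(W_v^++W_v^-)+\prod_v(W_v^+-W_v^-)$. The two products come from the two roots $\pm\alpha$, of which one is kept in \cite{F-G2}. The sum is not a single product in general, since a product with nonzero components for $S=\emptyset$ and $S=\{v,w\}$ also has one for $S=\{v\}$. So the factorizability in \cite[Theorem 1]{F-G2} should be read as a statement about the components $f_S$.}

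\section{Some Jacquet Modules}

In this section $F$ is a non-archimedean completion of our number field, of any residual characteristic. For a smooth representation $\Pi$ of $G_n$ or $H_n$ and $1\le k\le n$, let $\FJ_k(\Pi)$ be the space of $U_k$-coinvariants of $\Pi\otimes\omega_\psi\otimes\psi_k$. It is a representation of $H_{n-k}$ or $G_{n-k}$, respectively. The first lemma is the local form of the tower property; compare \cite{G-R-S1}.

\begin{lemma}\label{exact}
Suppose that $k<n$ and $J(\Pi)=\nu^y\otimes\Pi'$. There is an exact sequence
$$0\to K\to J(\FJ_k(\Pi))\to\nu^{y+r/2}\otimes\FJ_k(\Pi')\to0,$$
where $K$, as a representation of the cover of $Sp_{2(n-k-1)}$, is a direct sum of copies of $\FJ_{k+1}(\Pi)$. If $\Pi$ is a representation of $H_n$, then $\nu^{y+r/2}$ is to be twisted by a quadratic character.
\end{lemma}

\begin{proof}
We name root groups by their matrix positions. Write $\omega_\psi=\mathcal S(F)\otimes\omega'$ in the mixed model, with the root group $(k,k+1)$ acting by translations on $\mathcal S(F)$. Taking coinvariants under this group identifies $J(\FJ_k(\Pi))$ with the twisted coinvariants of $\Pi\otimes\omega'$ under the other root groups of $U_k$ and the radical of $P_1\subset Sp_{2(n-k)}$. The action of $t\in GL_1$ is multiplied by $\gamma_\psi(t)|t|^{-1/2}$.

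For $i=k-1,\dots,1$ in turn, exchange the root group $(i,k+1)$ for $(k+1,i+1)$, using \cite[Lemma 2.2]{G-R-S1}. Their commutator is $(i,i+1)$, on which $\psi_k$ is nontrivial. Each exchange multiplies the action of $t$ by $|t|^{-1}$. Now conjugate the $(k+1)$-st basis vector to the first position. We obtain the coinvariants under $U_k\subset Sp_{2n-2}$ and under all root groups in the radical of $P_1\subset Sp_{2n}$ except $(1,2)$.

The group $GL_1$ permutes the nontrivial characters of this last root group simply transitively, and for the character $\psi$ the coinvariants are $\FJ_{k+1}(\Pi)$. This gives $K$. The trivial character gives the quotient $\nu^y\otimes\FJ_k(\Pi')$. Including the two normalizations, its twist is $\gamma_\psi(t)|t|^{n-1/2-(k-1)-(n-k)}=\gamma_\psi(t)|t|^{1/2}$.
\end{proof}

The next lemma is also valid over the number field. Write the standard basis as $e_1,\dots,e_n,e_{-n},\dots,e_{-1}$, and let $X_i=\langle e_1,\dots,e_i\rangle$. Let $U_k^0\subset U_k$ be the inverse image of the center of the Heisenberg group. It acts on $\omega_\psi\otimes\psi_k$ by a character $\psi^0$. For a Lagrangian $L$, let $N_L$ be the unipotent radical of its stabilizer; its Lie algebra is the symmetric square of $L$.

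\begin{lemma}\label{orbits}
If $L\cap X_k\ne0$, then $\psi^0$ is nontrivial on $U_k^0\cap N_L$. The other Lagrangians form one orbit under $U_kSp_{2(n-k)}$, represented by $L=L_0\oplus\langle e_{-k},\dots,e_{-1}\rangle$ with $L_0=\langle e_{k+1},\dots,e_n\rangle$. The stabilizer is $RQ$, where $Q$ is the Siegel parabolic subgroup of $Sp_{2(n-k)}$, and $R\subset U_k$ acts on $L$ as the radical of the parabolic subgroup with Levi part $GL(L_0)\times GL_1^k$.
\end{lemma}

\begin{proof}
Let $i\le k$ be the largest index for which there is $x\in L\cap X_i$ with $x\notin X_{i-1}$. If $i=k$, then $\psi^0$ is nontrivial on the line spanned by $x^2$. If $i<k$, then $L\cap X_{i+1}=L\cap X_i$. As $\dim(L\cap X_i^\perp)=n-i+\dim(L\cap X_i)$, there is $y\in L\cap X_i^\perp$ not orthogonal to $e_{i+1}$. Then $\psi^0$ is nontrivial on the line spanned by $xy$.

If $L\cap X_k=0$, then $L\cap X_k^\perp$ maps isomorphically onto a Lagrangian of $X_k^\perp/X_k$, and the radical of $P_k$ is transitive on the $L$ with a given image. For the stated representative, the Lie algebra of $R$ is spanned by the $e_ix$ with $i\le k$ and $x\in L\cap X_i^\perp$.
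\end{proof}

It follows that
\begin{equation}\label{bounded}
\FJ_k(\Theta_{2n}^{(r)})=0\quad\text{and}\quad\FJ_k(\Theta_{2n}^{(2r)})=0\qquad\text{for }k>r.
\end{equation}
Indeed, both representations embed in representations induced from twists of $\Theta_{GL_n}^{(r)}$. Suppose that such an induced representation has nonzero coinvariants for $(U_k^0,\psi^0)$. By Lemma~\ref{orbits} and Bruhat theory, $\Theta_{GL_n}^{(r)}$ then has nonzero coinvariants for the radical with Levi part $GL_{n-k+1}\times GL_1^{k-1}$, against a character nontrivial on its $k-1$ simple roots. So it has a nonzero derivative of some order $i\ge k$ \cite{B-Z}. Then $\Theta_{GL_i}^{(r)}$ is generic, and $k\le i\le r$.

\begin{proposition}\label{jacquet}
Let $0\le d<m$. Let $\rho$ be an irreducible supercuspidal representation of $H_d$ such that $j(x,1,\rho)\ne0$ for real $x>d+\frac12$. Let $\pi$ be an irreducible quotient of $\FJ_{r'}(\Theta_{2(m+r')}^{(r)})$ whose cuspidal support lies on $GL_1^{m-d}\times H_d$ and has last factor $\rho$. Then every irreducible subquotient of $J^{m-d}(\pi)$ is isomorphic to
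$$\nu^{-(m-1/2)}\otimes\cdots\otimes\nu^{-(d+1/2)}\otimes\rho.$$
For $d=0$ the hypothesis on $\rho$ holds by \eqref{rankone}, and $\pi\cong\Theta_{2m}^{(2r)}$.
\end{proposition}

\begin{proof}
Put $V_{k,i}=\FJ_k(\Theta_{2(k+i)}^{(r)})$. By \eqref{jtheta} and Lemma~\ref{exact}, $J(V_{k,i})$ is an extension of $\nu^{r/2-k-i}\otimes V_{k,i-1}$ by copies of $V_{k+1,i-1}$. Taking the $\rho$-isotypic part is an exact functor.

Suppose that $\rho$ occurs in $V_{k,d}$ for some $k>r'$. By \eqref{bounded} we may take $k$ maximal. Then the $\rho$-part of $J(V_{k,d+1})$ is a nonzero sum of copies of $\nu^{-x}\otimes\rho$, where $x=k+d+1-r/2\ge d+\frac32$. So there is a nonzero map $V_{k,d+1}\to\nu^{-x}\rtimes\rho$. The intertwining operators at $\pm x$ are holomorphic and $j(x,1,\rho)\ne0$, so $\nu^{-x}\rtimes\rho\cong\nu^x\rtimes\rho$. Then $\nu^x\otimes\rho$ occurs in $J(V_{k,d+1})$, a contradiction.

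By induction on $i$, the representation $\rho$ does not occur in $J^{i-d}(V_{k,i})$ for any $k>r'$. So in $J^{m-d}(V_{r',m})$ only the quotient terms $\nu^{1/2-i}\otimes V_{r',i-1}$ contribute to the $\rho$-part.
\end{proof}

The same argument gives the following, which for tame covers is part of the results of \cite{Gao,K-O-W}.

\begin{lemma}\label{nongeneric}
If $2m>r+1$, the local representation $\Theta_{2m}^{(2r)}$ is not generic.
\end{lemma}

\begin{proof}
Form $\FJ_k$ with an arbitrary nontrivial additive character, so that $\FJ_k(\Theta_{2k}^{(2r)})$ is an arbitrary Whittaker module. Suppose that it is nonzero for some $k>r'+1$, and take $k$ maximal. By Lemma~\ref{exact}, the Jacquet module of the representation $\FJ_k(\Theta_{2k+2}^{(2r)})$ of $G_1$ is a nonzero sum of copies of a quadratic twist of $\nu^{r'-k}$. Since $r'-k\le-2$, the intertwining operator on the corresponding principal series is an isomorphism, by \eqref{rankone}. So the opposite exponent also occurs, a contradiction.
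\end{proof}

\section{The Cuspidal Part of the Descent}

We return to the number field. Throughout this section $m\ge1$, and $\pi$ is an irreducible cuspidal representation of $H_m(\A)$ which is not orthogonal to $\sigma_{2m,S}$. Its central character is $z_0\,\sgn_S$, and each finite component $\pi_v$ is a quotient of $\FJ_{r'}(\Theta_{2n,v}^{(r)})$. By Proposition~\ref{jacquet}, $\pi_v\cong\Theta_{2m,v}^{(2r)}$ for almost all $v$. We shall prove the following in four lemmas.

\begin{proposition}\label{cusp}
We have $m=m(S)$.
\end{proposition}

\begin{lemma}\label{generic}
The representation $\pi$ is generic, and $2m\le r+1$.
\end{lemma}

\begin{proof}
This is the unfolding of \cite[Chapter 3]{G-R-S2}. We go through it because the inducing representation here is not cuspidal. Write the Siegel Eisenstein series with residue $\Theta_{2n}^{(r)}$ as a sum $\sum_L\xi_L(g,s)$ over rational Lagrangians. Its Fourier--Jacobi coefficient pairs nontrivially with some $\varphi\in\pi$, for $\mathrm{Re}(s)$ large. Since $\xi_L$ is left invariant under $N_L(\A)$, only the open orbit of Lemma~\ref{orbits} contributes. So the pairing is
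$$\int_{Q(F)\backslash Sp_{2m}(\A)}\overline{\varphi(h)}\int_{R(F)\backslash U_{r'}(\A)}\xi_L(uh,s)\sum_{x\in F^m}\omega_\psi(l(u)h)\phi(x)\,\psi_{r'}(u)\,du\,dh.$$

The term $x=0$ is invariant under the adelic radical of $Q$, so it contributes zero by cuspidality. The other terms form one $GL_m(F)$-orbit. It is represented by $x_0=(0,\dots,0,1)$, whose stabilizer is the mirabolic subgroup. On this term the radical of $Q$ acts by a nontrivial character supported on the long simple root, so we may replace $\varphi$ by the corresponding Fourier coefficient. That coefficient is a cuspidal function on the mirabolic subgroup. By the expansion of Piatetski-Shapiro and Shalika, it is a sum of translates of a Whittaker coefficient of $\varphi$. So $\pi$ is generic.

Insert this expansion and unfold, which the usual estimates for Whittaker functions allow for $\mathrm{Re}(s)$ large. We obtain, as an inner integration, the integral of $\xi_L$ over $R$ and a maximal unipotent subgroup of $GL(L_0)$ against a character. This character is nontrivial on every simple root of $GL(L)$. The first $m-1$ roots are supplied by the Whittaker coefficient of $\varphi$, the next by $x_0$, and the rest by $\psi_{r'}$. So $\Theta_{GL_n}^{(r)}$ is generic, and $n\le r$ by (KP).
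\end{proof}

We next compare Plancherel measures by means of the global functional equation. This device is familiar from, for example, \cite{Mu-S,G-I}.

\begin{lemma}\label{local}
\begin{enumerate}
\item Let $v$ be complex. If $v\notin S$, then $\pi_v$ is the irreducible spherical principal series $\nu^{m-1/2}\times\cdots\times\nu^{1/2}\rtimes1$. If $v\in S$, then $2m=r+1$, and $\pi_v$ is the irreducible principal series obtained by replacing $\nu^{r/2}$ with $z^{1/2}\bar z^{-1/2}$.
\item Let $v$ be finite. There are $d\in\{0,1\}$ and a supercuspidal representation $\rho$ of $H_d$ such that $\pi_v$ embeds in $\nu^{-(m-1/2)}\times\cdots\times\nu^{-(d+1/2)}\rtimes\rho$.
\item Let $v$ be finite and $m\ge2$. Then $\nu^{-(m-1/2)}$ is the only representation of $GL_1$ occurring in $J(\pi_v)$. The function $j(s,1,\pi_v)$ has a pole at $m-\frac12$, and no zero or pole for $m-\frac12<s<m+\frac12$.
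\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Theta=\Theta_{2m}^{(2r)}$. Let $T$ be a finite set of places, containing the archimedean ones, outside of which $\pi_v\cong\Theta_v$. For every Hecke character $\chi$, the global intertwining operators satisfy $M(-s,\chi^{-1})M(s,\chi)=1$ \cite[IV.1.10]{M-W}. This holds for $\pi$, and also for the principal series containing $\Theta$. Dividing the two identities gives, up to a nonzero constant,
\begin{equation}\label{compare}
\prod_{v\in T}j(s,\chi_v,\pi_v)=\prod_{v\in T}j(s,\chi_v,\Theta_v).
\end{equation}
The divisor of each finite factor is periodic in the imaginary direction. A finite sum of periodic divisors is killed by a product of difference operators, and these operators are injective on divisors of finite support. The archimedean factors are rational functions. Hence \eqref{compare} holds, up to constants, for the archimedean and the finite places separately.

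Let $v$ be complex. Then $\pi_v$ is a subquotient of a principal series with characters $z^{a_i}\bar z^{b_i}$, where $a_i-b_i\in\Z$. To the two embeddings $\kappa:F\to\C$ belonging to $v$ attach the polynomials $P_\kappa(X)=\prod_i(X^2-a_i^2)$ and $\prod_i(X^2-b_i^2)$. Let $P$ be the monic polynomial with roots $\pm(2i-1)/2r$, $1\le i\le m$. If $\chi$ has infinity type $(\alpha_\kappa)$, the archimedean part of \eqref{compare} reads
$$\prod_\kappa P_\kappa(X+\alpha_\kappa)=\prod_\kappa P(X+\alpha_\kappa).$$
The product of the unit circles at the complex places embeds in the idele class group, so each of its characters extends to a unitary Hecke character. We may therefore take the $\alpha_\kappa$ arbitrarily far apart, and we conclude that $P_\kappa=P$ for all $\kappa$.

By Lemma~\ref{generic} the roots of $P$ lie in $[-\frac12,\frac12]$. So $a_i=b_i$ for all $i$, except that when $2m=r+1$ one pair may be $\pm(\frac12,-\frac12)$. No $a_i$ or $a_i\pm a_{i'}$ with $i\neq i'$ is a nonzero integer, so the principal series is irreducible. The central character distinguishes the two cases. This proves (1).

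Now fix a finite $v$, which we may assume lies in $T$. By the Grunwald--Wang theorem, choose $\chi$ trivial at $v$ and highly ramified at the other finite $w\in T$. Then $j(s,\chi_w,\Theta_w)$ has no zeros or poles, and $j(s,\chi_w,\pi_w)$ has no poles. Let $\rho$, a representation of $H_d$, be the last factor in the cuspidal support of $\pi_v$. For real $x$, let $N(x)$ be the number of factors $\nu^x$ plus the number of factors $\nu^{-x}$ in this support. Define $N_0$ in the same way for $\Theta_v$, and put $\Delta=N-N_0$. This is an even function with finite support.

By \eqref{rankone}, the $GL_1$ factors contribute a pole of order $2N(x)-N(x-1)-N(x+1)$ to $j(s,1,\pi_v)$ at $x$. The remaining finite factors on the left side of \eqref{compare}, among them $j(s,1,\rho)$, are holomorphic at $x>0$. Let $p(x)\ge0$ be the order of vanishing of their product. On the right side, the only remaining contribution for $x>0$ is a simple zero at $\frac12$, from the trivial group $H_0$. Therefore
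\begin{equation}\label{difference}
2\Delta(x)-\Delta(x-1)-\Delta(x+1)=p(x)-\delta_{1/2}(x),\qquad x>0.
\end{equation}

Sum this over $x=\frac12,\frac32,\dots$. The left side gives $\Delta(\frac12)-\Delta(-\frac12)=0$. So on these points $p=\delta_{x_0}$ for some $x_0$. Solving \eqref{difference} downwards gives $\Delta(x)=-\max(x_0-x,0)$ there. Since $\Delta(\frac12)\ge-1$, we have $x_0=\frac12$ or $x_0=\frac32$.

If $x_0=\frac12$, the cuspidal support contains $m$ factors $\nu^{\pm1/2},\dots,\nu^{\pm(m-1/2)}$, and $d=0$. If $x_0=\frac32$, it contains $m-1$ factors $\nu^{\pm3/2},\dots,\nu^{\pm(m-1/2)}$. In this case $p(\frac12)=0$, which excludes $d=0$; so $d=1$. In both cases there are no further factors. So $\Delta$ is supported on $\frac12+\Z$, and \eqref{difference} gives $p(x)=0$ for all real $x>d+\frac12$. Thus Proposition~\ref{jacquet} applies if $m>d$. It gives (2), which is trivial if $m=d$, and the first assertion of (3). The order of the pole at $m-\frac12$ is at least $2N_0(m-\frac12)-N_0(m-\frac32)=1$, and no factor has a zero or pole in the stated open interval.
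\end{proof}

\begin{lemma}\label{positivity}
If $S$ contains no archimedean place, then $m=1$.
\end{lemma}

\begin{proof}
Suppose that $m\ge2$, and put $s_1=m-\frac12$ and $s_2=m+\frac12$. Let $M(s)$ be the global intertwining operator on $\nu^s\rtimes\pi$, in the compact picture. It is Hermitian for real $s$. Since $\pi$ is cuspidal, its poles with $s>0$ are simple. Its residues there are positive semidefinite, because they compute the inner products of the residues of the Eisenstein series \cite[IV.3]{M-W}.

Let $T$ contain the archimedean places, the places dividing $2r$, and those where the data are ramified. On sections spherical outside $T$, the Gindikin--Karpelevich product telescopes, and
\begin{equation}\label{GK}
M(s)=c(s)\bigotimes_{v\in T}M_v(s),\qquad
c(s)=\frac{\zeta^T(s-m+\frac12)\,\zeta^T(2s)}{\zeta^T(s+m+\frac12)\,\zeta^T(2s+1)}.
\end{equation}
By the class number formula, $\zeta^T(z)=-Cz^{|T|-1}+\cdots$ at $z=0$, with $C>0$. So the real function $b(s)=c(s)(s-s_1)^{-|T|}$ has simple poles at $s_1$ and $s_2$. Its residue is negative at $s_1$ and positive at $s_2$.

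Restrict further to sections which are spherical at the complex places and fixed by small compact open subgroups at the finite places of $T$. This space is finite-dimensional. At a complex place, by Lemma~\ref{local}, $M_v(s)$ is a nonzero multiple of
$$s^{-1}\prod_{i=1}^m\bigl(s^2-(i-\tfrac12)^2\bigr)^{-1}.$$
At a finite place, Lemma~\ref{local} and \eqref{holo} show that $M_v(s)$ is holomorphic for real $s\ne0,s_1$. Since $M_v(-s)M_v(s)=j(s,1,\pi_v)$, the operator $M_v(s)$ is invertible for $s_1<s<s_2$. At $s_1$ it has a pole of order at least that of $j(s,1,\pi_v)$, which is positive. Thus every $M_v$ with $v\in T$ has a pole at $s_1$. As the pole of $M$ is at most simple, the poles of all the $M_v$ and all the $j(s,1,\pi_v)$ with $v$ finite are simple there. Hence the residues of the $M_v$ are invertible.

It follows that $A(s)=M(s)/b(s)$ is a continuous family of Hermitian operators on $[s_1,s_2]$ which is invertible on $[s_1,s_2)$. Also $A(s_2)\ne0$, since a local intertwining operator is never zero and our compact open subgroups are small. Positivity of the residue at $s_1$ shows that $A(s_1)$ is negative definite. Then so is $A(s)$ for $s_1\le s<s_2$, and $A(s_2)\le0$. But positivity of the residue at $s_2$ gives $A(s_2)\ge0$. This is a contradiction.
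\end{proof}

For rank one we use Flicker's multiplicity one and strong multiplicity one theorems \cite[Section 5]{Fl}. Let $\widetilde G$ be Kubota's $2r$-fold cover of $GL_2(\A)$. Then two irreducible subspaces of the genuine discrete spectrum of $\widetilde G$ coincide if they have the same central character and are isomorphic at almost all places.

\begin{lemma}\label{flicker}
Let $\pi_1,\pi_2$ be irreducible subspaces of the discrete spectrum of $H_1(\A)$ which have the same central character and are isomorphic at almost all places. Then they are not orthogonal.
\end{lemma}

\begin{proof}
The group $H_1(\A)$ is the inverse image of $SL_2(\A)$ in $\widetilde G$. The commutator of a scalar $z$ with $g\in\widetilde G$ is the Hilbert symbol $(z,\det g)_{2r}$. Let $C$ be the inverse image of the scalars which are $r$-th powers. Then $G'=C\,H_1(\A)$ is the subgroup on which the determinant is a $2r$-th power, and $C$ is central in $G'$. The group $C$ meets $H_1(\A)$ in its center. Extend the common central character to a unitary automorphic character $\omega$ of $C$. An element of $F$ which is locally everywhere a $2r$-th power is a global one. So $\pi_i\otimes\omega$ is a space of functions on $(GL_2(F)\cap G')\backslash G'=GL_2(F)\backslash B$, where $B=GL_2(F)G'$. The subgroup $B$ is closed, normal and cocompact in $\widetilde G$.

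Conjugation by $\mathrm{diag}(a,1)$, $a\in F^\times$, multiplies $\omega$ by $z^r\mapsto(z,a)_2$. If $a$ is a square, it acts on $G'$ as an element of $SL_2(F)$ does. So the $B$-span of $\pi_i\otimes\omega$ is the sum of its conjugates by $F^\times/F^{\times2}$, and these have distinct characters on $C$.

Suppose that $\pi_1$ and $\pi_2$ are orthogonal. Then so are the two $B$-spans. Inducing them to $\widetilde G$ gives two orthogonal spaces of square-integrable functions with the same central character. They have infinitesimal characters, so they lie in the discrete spectrum. Choose an irreducible summand $\Pi_i$ of each. The restriction of $\Pi_{i,v}$ to $G'_v$ contains $\pi_{i,v}\otimes\omega_v$. By Clifford theory, for almost all $v$ the representations $\Pi_{1,v}$ and $\Pi_{2,v}$ differ by a character $(z,\det)_{2r}$ of $\widetilde G_v/G'_v$. This twist is realized by conjugation by the scalar $z$, so they are isomorphic. This contradicts Flicker's theorem.
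\end{proof}

\begin{proof}[Proof of Proposition~\ref{cusp}]
If $S$ contains an archimedean place, then $2m=r+1$ by Lemma~\ref{local}. Otherwise $m=1$ by Lemma~\ref{positivity}. In that case $S\ne\emptyset$, by Lemma~\ref{flicker} applied to $\pi$ and $\Theta_2^{(2r)}$.
\end{proof}

\section{Proof of the Theorems}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{th1}]
By Proposition~\ref{top}, $\sigma_{r+1,S}\ne0$. Let $m_0\ge0$ be minimal with $\sigma_{2m_0,S}\ne0$. If $m_0=0$, then $S=\emptyset$. If $m_0>0$, then $\sigma_{2m_0,S}$ is cuspidal by Proposition~\ref{tower}, and Proposition~\ref{cusp} applies. In both cases $m_0=m(S)$. For $m>m_0$, the space $\sigma_{2m,S}$ is nonzero by Proposition~\ref{tower}, and orthogonal to all cusp forms by Proposition~\ref{cusp}.

Assume for the moment that $\sigma_{2m_0,S}$ is irreducible. For $m>m_0$ let $P$ be the standard parabolic subgroup with Levi part $GL_1^{m-m_0}\times Sp_{2m_0}$, and put
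$$I_m=\nu^{-(m-1/2)}\times\cdots\times\nu^{-(m_0+1/2)}\rtimes\sigma_{2m_0,S}.$$
Let $\mathcal A_m$ be the space of smooth automorphic functions of uniform moderate growth whose constant term along $P$ lies in $I_m$, and whose cuspidal components along all other standard parabolic subgroups vanish. The constant term embeds $\mathcal A_m$ in $I_m$ \cite[I.3.4]{M-W}. By Proposition~\ref{tower} and induction, $\sigma_{2m,S}\subset\mathcal A_m$.

By Lemma~\ref{local}, each local component of $I_m$ embeds in the dual of a standard module. So it has a unique irreducible subrepresentation, by the Langlands classification (for covers see \cite{B-J}). The same then holds for $I_m$. A square-integrable subrepresentation of $\mathcal A_m$ is admissible and unitary, hence semisimple. We conclude that
\begin{equation}\label{unique}
\begin{gathered}
\sigma_{2m,S}\text{ is irreducible, and it is the only nonzero}\\
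\text{square-integrable subrepresentation of }\mathcal A_m.
\end{gathered}
\end{equation}

If $S=\emptyset$, then $\sigma_{0,S}=\C$ and $\Theta_{2m}^{(2r)}\subset\mathcal A_m$. So \eqref{unique} proves part (2). If $S$ is a nonempty set of finite places, the summands of the cuspidal representation $\sigma_{2,S}$ have the same central character and agree at almost all places. So $\sigma_{2,S}$ is irreducible by Lemma~\ref{flicker}, and \eqref{unique} holds.

Take $\beta=-1$, and for finite $v$ let $\cW_v^\pm$ be the image of $W_v^\pm$. Either sign at $v$ occurs in \eqref{euler} for some even set of finite places, and we have just shown that the corresponding component is irreducible. Hence $\cW_v^\pm$ is irreducible. The empty set gives $\cW_v^+\cong\Theta_{r+1,v}^{(2r)}$.

Now let $S$ contain an archimedean place, so that $\sigma_{r+1,S}$ is cuspidal. Each of its irreducible summands is generic by Lemma~\ref{generic}, and so has $W_{-1}\ne0$ by Proposition~\ref{top}. Thus $W_{-1}$ is injective on $\sigma_{r+1,S}$. By \eqref{euler}, the map $\theta\otimes\phi\mapsto f_S$ then factors through $\cW_v^\pm$ at every finite place. Together with Lemma~\ref{local}(1), this shows that all summands are isomorphic to one representation $\pi$. The projections to two orthogonal summands would give two linearly independent continuous Fourier--Jacobi functionals on $\Theta_{2r,\infty}^{(r)}\otimes\omega_{\psi,\infty}\otimes\pi_\infty^\vee$. The covers split at the complex places. By the theorem of Liu and Sun \cite[Theorem A]{L-S}, the space of such functionals for a pair of irreducible Casselman--Wallach representations of complex symplectic groups has dimension at most one. So $\sigma_{r+1,S}$ is irreducible, and \eqref{unique} holds in this case too.

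It remains to identify the local components when $S\ne\emptyset$. If $v\in S$, the central character differs from that of $\Theta_{2m,v}^{(2r)}$. If $v\notin S$ is complex, apply Lemma~\ref{local}(1) and the embedding in $I_m$. If $v\notin S$ is finite, the component is the irreducible subrepresentation of $\nu^{-(m-1/2)}\times\cdots\times\nu^{-(d+1/2)}\rtimes\rho$, with $\rho$ independent of $m$. For $2m=r+1$ it is $\cW_v^+\cong\Theta_{r+1,v}^{(2r)}$, so $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Part (2) is Proposition~\ref{top}. If $n>r$, then $\sigma_{2m,S}$ is not generic, by Theorem~\ref{th1} and Lemma~\ref{nongeneric}. There remains the range $n<r$, in which $S$ has no archimedean place and $m_0=m(S)\le1$. By descending induction, it suffices to show that $\sigma_{2m,S}$ is generic if $\sigma_{2m+2,S}$ is.

Let $E(s)$ be the Eisenstein series on $H_{m+1}(\A)$ attached to $\nu^s\rtimes\sigma_{2m,S}$. Its only cuspidal constant term is along the parabolic subgroup with Levi part $GL_1^{m+1-m_0}\times Sp_{2m_0}$. It is a sum of intertwining operators. Each of these moves the factor $\nu^s$ to the right, and possibly reflects it across $\sigma_{2m_0,S}$ and moves it back to the left. At $s=m+\frac12$ all the local rank one operators converge, by Lemma~\ref{local}. The global factors are $\zeta^T(s\pm x)/\zeta^T(s\pm x+1)$ for $m_0+\frac12\le x\le m-\frac12$, and the function $c(s)$ of \eqref{GK} with $m_0$ in place of $m$. At $s=m+\frac12$, only the last factor of the longest operator has a pole.

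So $E(s)$ has a nonzero residue there, and the residue lies in $\mathcal A_{m+1}$. It is square-integrable by Langlands' criterion \cite[I.4.11]{M-W}. By \eqref{unique}, these residues span $\sigma_{2m+2,S}$. A Whittaker coefficient of $E(s)$ unfolds to an integral of a Whittaker coefficient of $\sigma_{2m,S}$. Hence $\sigma_{2m,S}$ is generic if $\sigma_{2m+2,S}$ is.
\end{proof}

\end{document}
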